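\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\dset}{\mathcal{D}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Normal order and power moments of representation functions]{Normal order and power moments of the\\ representation functions of numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
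Let $\beta>1$, let $\dset\ni0$ be a finite set of nonnegative real numbers, and let $b_k=c\beta^k+O(\beta^{(1-\gamma)k})$. We study the number $r(\lambda)$ of representations $\lambda=\sum\delta_kb_k$ with $\delta_k\in\dset$. For every $p>1$, the $p$-th power moment of $r$, counted in intervals of fixed length, has the order predicted by the summatory function if and only if the self-similar measure of $(\beta,\dset)$ has a density in $L^p$. In that case we obtain an asymptotic formula. No arithmetic condition on $\beta$ is needed. We then consider partitions into distinct terms $\lfloor t\beta^k\rfloor$, the subject of a problem of Chow and Slattery. Using known results on Bernoulli convolutions, we determine their normal order and all their power moments for every rational $\beta\in(1,2)$, and for all $\beta\in(1,2)$ outside a set of Hausdorff dimension zero. Below $\sqrt2$ we obtain an asymptotic formula valid for every large integer.
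\end{abstract}

\maketitle

\section{Introduction}

Let $\dset\ni0$ be a finite set of nonnegative real numbers with $N:=|\dset|\ge2$, and let $\delta_{\min}$ be its least positive element. Let $(b_k)_{k\ge0}$ be a sequence of positive real numbers such that
\begin{equation}\label{base}
b_k=c\beta^k+O\big(\beta^{(1-\gamma)k}\big)
\end{equation}
for some $\beta>1$, $c>0$ and $0<\gamma<1$. We write $r(\lambda)$ for the number of finitely supported sequences $(\delta_k)_{k\ge0}$ in $\dset$ with $\sum\delta_kb_k=\lambda$, and we put
\[
S(x)=\sum_{\lambda\le x}r(\lambda),\qquad R_\Delta(x)=\frac{S(x)-S(x-\Delta)}{\Delta},\qquad \sigma=\log_\beta N .
\]
If the digits and the $b_k$ are integers, then $R_1(x)=r(\lfloor x\rfloor)$. The words ``almost all'' will mean ``outside a set of asymptotic density zero''.

\medskip

Our first aim is to determine the size of $r$ itself. Chow and Slattery \cite{CS} found the order of $S(x)$ for partitions into distinct Fibonacci numbers. They asked for higher moments, and they proposed the study of partitions into distinct terms of $(\lfloor\beta^m\rfloor)_{m\ge1}$ for fixed $\beta\in(1,2)$. Power moments in the Fibonacci case were treated by Chow and Jones \cite{CJ} and by Sanna \cite{Sanna}, and Kempton \cite{KemF} expressed the summatory function through a Bernoulli convolution. For the whole class \eqref{base}, Zhou \cite{Zhou} proved that
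\[
S(x)\sim M(x):=(x/c)^\sigma\,\Psi\big(\log_\beta(x/c)\big)
\]
with a positive periodic function $\Psi$. He also bounded $R_\Delta$ from above and evaluated the sums $\sum\lambda^kr(\lambda)$. These asymptotic formulas are linear in $r$. They do not say whether a typical value of $r$ is anywhere near its average $x^{\sigma-1}$, and we know of no earlier answer to this question for the sequences $\lfloor\beta^m\rfloor$.

The answer depends on one measure. Let $(\delta_k)_{k\in\bz}$ be independent and uniformly distributed on $\dset$. Let $\nu_n$ be the law of $c\sum_{-\infty<k<n}\delta_k\beta^k$, and let $\nu=\nu_0$. When $\dset=\{0,1\}$, this is a dilate of the Bernoulli convolution with ratio $1/\beta$. Zhou's main term is
\begin{equation}\label{Mdef}
M(x)=N^n\nu_n([0,x])\qquad(0\le x<c\,\delta_{\min}\beta^n),
\end{equation}
where the right side does not depend on $n$. This identity may be taken as the definition of $M$. The measure $\nu$ is either singular or absolutely continuous (see \cite{PSS}). In the first case we put $p^*=1$. In the second we denote the density by $f$ and put
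\[
p^*=\sup\{p\ge1: f\in L^p\}.
\]
Then $M$ is locally absolutely continuous and $M'(\beta x)=\beta^{\sigma-1}M'(x)$ almost everywhere. We shall need the following fact.

\begin{proposition}\label{open}
If $\nu$ has a density in $L^p$ for some $1\le p<\infty$, then $p<p^*$.
\end{proposition}

The case $p=1$ is a theorem of Kittle and Kogler \cite{KK}, and the extension to $p>1$ is an instance of Gehring's self-improvement \cite{Geh}. Our first main result, proved in Section \ref{sec2}, applies to every system \eqref{base}.

\begin{theorem}\label{th1}
Assume \eqref{base}, let $1\le p<\infty$, and let $X\to\infty$.
\begin{enumerate}
\item[(i)] If $p<p^*$ and $\Delta>0$ is fixed, there is a constant $C_p(\Delta)\in[1,\infty)$ such that
\begin{equation}\label{moment}
\int_0^XR_\Delta(x)^p\rd x\sim C_p(\Delta)\int_0^XM'(x)^p\rd x .
\end{equation}
The integral on the right is $X^{1+p(\sigma-1)}$ times a positive continuous $1$-periodic function of $\log_\beta X$.
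\item[(ii)] If $p>1$, $p\ge p^*$ and $\Delta>0$ is fixed, then $X^{-1-p(\sigma-1)}\int_0^XR_\Delta(x)^p\rd x\to\infty$.
\item[(iii)] If $p<p^*$, and $\Delta=\Delta(X)$ tends to infinity, however slowly, with $\Delta=o(X)$, then
\[
\int_0^X|R_\Delta(x)-M'(x)|^p\rd x=o\big(X^{1+p(\sigma-1)}\big).
\]
\item[(iv)] If $\nu$ is singular and $\Delta>0$ is fixed, then $R_\Delta(x)=o(x^{\sigma-1})$ for almost all $x$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (ii) and (iv) are simple. For the exact powers $b_k=\beta^k$, comparisons between such counts and $f$ are known; see Kempton \cite{KemC}. The difficulty in (i) and (iii) is the error term in \eqref{base}. It can move a sum of size $X$ by $X^{1-\gamma}$, while we count in intervals of bounded or slowly growing length. We show that each scale is smoothed by the digits just above it, whose errors are too small to matter at that scale, and that the resulting losses of entropy are summable. The proof also shows that $R_\Delta/M'$ has a limiting distribution, whose $p$-th moment is $C_p(\Delta)$.
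\end{remark}

Our second aim is to pass from short intervals to single integers in the problem of Chow and Slattery. From now on in this introduction we assume that
\begin{equation}\label{floor}
\dset=\{0,1\},\quad 1<\beta<2,\quad b_k\in\bz_{>0},\quad b_k=\lfloor t\beta^k\rfloor\ \text{ for all large }k,
\end{equation}
where $t>0$. Thus $c=t$. Discarding repeated values from $(\lfloor\beta^m\rfloor)_{m\ge1}$ gives a sequence of this form. If an integer $d\ge1$ divides $b_k$ for all $k\ge k_0$, we define
\begin{equation}\label{sing}
\fS_d(n)=\frac{d}{2^{k_0}}\,\Big|\Big\{(\delta_k)\in\{0,1\}^{k_0}:\sum_{0\le k<k_0}\delta_kb_k\equiv n\pmod d\Big\}\Big| .
\end{equation}
This function has period $d$ and mean $1$, and it does not depend on $k_0$. Clearly $r(n)=0$ when $\fS_d(n)=0$.

Let $\|x\|_\bt$ be the distance from $x$ to $\bz$, and let $E$ be the set of \emph{transcendental} $\beta\in(1,2)$ for which
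\begin{equation}\label{EK}
\inf_{\xi\ne0}\ \liminf_{n\to\infty}\frac1n\sum_{0\le k<n}\|\xi\beta^k\|_\bt^2=0 .
\end{equation}
The set $E$ has Hausdorff dimension zero (Lemma \ref{dimE}). The next two theorems are proved in Section \ref{sec3}.

\begin{theorem}\label{th2}
Assume \eqref{floor}, with $\nu$ absolutely continuous and $\beta\notin E$. There is an integer $d\ge1$, dividing $b_k$ for all large $k$, such that for $1\le p<p^*$,
\begin{equation}\label{Lp}
\sum_{n\le X}\big|r(n)-\fS_d(n)\big(M(n+1)-M(n)\big)\big|^p=o\big(X^{1+p(\sigma-1)}\big).
\end{equation}
Moreover $C_p(1)=d^{-1}\sum_{a\bmod d}\fS_d(a)^p$, and
\begin{equation}\label{normal}
r(n)=\big(\fS_d(n)+o(1)\big)\big(M(n+1)-M(n)\big)\quad\text{for almost all }n .
\end{equation}
\end{theorem}

\begin{theorem}\label{th3}
Assume \eqref{floor} with $\beta<\sqrt2$ and $\beta^2\notin E$. Suppose that the Bernoulli convolution with ratio $\beta^{-2}$ has a density in $L^2$. Then $M'(x)=x^{\sigma-1}\psi(\log_\beta x)$ with $\psi$ positive, continuous and $1$-periodic. For some $d\ge1$ dividing $b_k$ for all large $k$,
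\begin{equation}\label{pointwise}
r(n)=\big(\fS_d(n)+o(1)\big)\,n^{\sigma-1}\psi(\log_\beta n)\qquad(n\to\infty).
\end{equation}
In particular, every large integer is a subset sum of $(b_k)$ if and only if the subset sums meet every residue class to every modulus.
\end{theorem}

Graham conjectured that every large integer is a subset sum of $(\lfloor t\beta^k\rfloor)$ whenever $\beta$ is less than the golden ratio; see \cite{vD} for the history. Geneson \cite{Gen} showed that this is false in general. For the bases in Theorem \ref{th3}, a congruence is the only possible cause of failure.

The hypotheses on $\nu$ can be checked with the following results. Shmerkin \cite[Theorem 1.3]{Shm} proved that $p^*=\infty$ for all $\beta\in(1,2)$ outside a set of Hausdorff dimension zero. Cheng, Fang, Ma and Zhang \cite[Corollary C]{CFMZ1} proved that $p^*=\infty$ for all rational $\beta\in(1,2)$. For algebraic $\beta\in(1,2)$ that is not a Salem number, they proved that $\nu$ has an $L^p$ density if and only if $h_p(\beta)>\log\beta$ \cite[Theorems A and B]{CFMZ2}. Here $1\le p<\infty$, and $h_p(\beta)$ is the limit of $1/n$ times the R\'enyi entropy of order $p$ of $\sum_{0\le k<n}\delta_k\beta^k$ (Shannon entropy if $p=1$). We refer to \cite{CFMZ2} for related work of Kittle and Kogler, Cohen, and Hokanson. Inserting these results in our theorems gives the following.

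\begin{corollary}\label{cor}
Assume \eqref{floor}. The following statements hold for every $t>0$.
\begin{enumerate}
\item[(a)] For all rational $\beta$, and for all $\beta$ outside a set of Hausdorff dimension zero, the normal order of $r$ is given by \eqref{normal}, and \eqref{moment} and \eqref{Lp} hold for every $p\ge1$.
\item[(b)] Let $\beta$ be algebraic and not a Salem number. If $h_1(\beta)>\log\beta$, then \eqref{normal} holds. Otherwise $r(n)=o(n^{\sigma-1})$ for almost all $n$. For $p>1$, we have $\sum_{n\le X}r(n)^p\ll X^{1+p(\sigma-1)}$ if and only if $h_p(\beta)>\log\beta$, and then \eqref{moment} and \eqref{Lp} hold.
\item[(c)] For all rational $\beta<\sqrt2$, and for all $\beta<\sqrt2$ outside a set of Hausdorff dimension zero, \eqref{pointwise} holds.
\end{enumerate}
\end{corollary}

For example, consider partitions into distinct terms of the sequence $\lfloor(3/2)^m\rfloor=1,2,3,5,7,11,\dots$. Here $\sigma=1.7095\ldots$ and $\fS_d\equiv1$ (Remark \ref{rem32}). Hence $r(n)\sim M(n+1)-M(n)$ for almost all $n$, and
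\[
\sum_{n\le X}r(n)^p\sim\int_0^XM'(x)^p\rd x\qquad\text{for every }p\ge1 .
\]

\begin{remark}
Our results do not decide the absolute continuity of $\nu$ for any new $\beta$. They reduce the counting problem to that question. We do not know whether the condition $\beta\notin E$ can be dropped from Theorem \ref{th2}, and we do not prove a formula valid for every $n$ when $\beta>\sqrt2$.
\end{remark}

\section{Upper bounds and power moments}\label{sec2}

In this section we prove Proposition \ref{open} and Theorem \ref{th1}. We identify absolutely continuous measures with their densities. We write $T_h$ for translation by $h$, and $\kappa_s=s^{-1}\mathbf 1_{[0,s)}$. Let $\mu_{m,n}$ be the law of $\sum_{m\le k<n}\delta_kb_k$, and let $\mu_n=\mu_{0,n}$. For $0\le m\le n$, the measure $\mu_m$ is a convolution factor of $\mu_n$, and $\nu_m$ is a convolution factor of $\nu_n$. Using the same digits in both sums, we can couple $\mu_n$ and $\nu_n$ within a distance
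\begin{equation}\label{couple}
\eta_n\ll\beta^{(1-\gamma)n}.
\end{equation}
Consequently the probability densities
\[
G_n^\Delta(u)=\beta^n(\mu_n*\kappa_\Delta)(\beta^nu)
\]
converge weakly to $\nu$ for fixed $\Delta$, and their supports lie in a fixed compact interval. Put $u_0=c\,\delta_{\min}/2$. For large $n$, a representation of a number $\lambda\le u_0\beta^n$ uses no $b_k$ with $k\ge n$. Together with \eqref{Mdef}, this gives
\begin{equation}\label{rescale}
R_\Delta(\beta^nu)=\beta^{n(\sigma-1)}G_n^\Delta(u),\qquad M'(\beta^nu)=\beta^{n(\sigma-1)}f(u)\qquad(0\le u\le u_0).
\end{equation}
The second identity holds almost everywhere when $f$ exists. We always write a large $X$ as $v\beta^n$ with $u_0/\beta<v\le u_0$.

\subsection{An upper bound for densities}

The next lemma is a quantitative form of the weak $A_\infty$ criterion used in \cite{KK}. We need a version that involves sets of only one relative size.

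\begin{lemma}\label{good}
Let $B,K>1$, $0<a<1$ and $\omega>0$ satisfy $2(1+2B)\omega<Ka$. Let $g$ be a probability density. Suppose that for each $0<h\le1$, $g$ is the convolution of a probability measure with a probability density $g_h$ such that
\begin{itemize}
\item $g_h$ vanishes outside an interval of length $Bh$, and
\item $\int_Fg_h\le\omega$ whenever $|F|\le ah$.
\end{itemize}
If $q\ge1$ and $aK^q<1$, then $\|g\|_q$ is bounded in terms of $K$, $a$ and $q$.
\end{lemma}

\begin{proof}
Let $\Omega_s$ be the union of the bounded open intervals on which the average of $g$ exceeds $s$. By the covering lemma on the line, any union $F$ of such intervals satisfies
\begin{equation}\label{cover}
s|F|\le2\int_Fg .
\end{equation}
Let $s\ge2$, so that $|\Omega_s|\le1$. Let $J$ be a component of $\Omega_s$, let $h=|J|$, and let $J^*$ be the open $Bh$-neighbourhood of $J$. The endpoints of $J$ lie in $J^*\setminus\Omega_s$, so $\int_{J^*}g\le(1+2B)sh$.

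Suppose that $F=\Omega_{Ks}\cap J$ has measure greater than $ah$. By \eqref{cover}, the average of $g$ on $F$ is at least $Ks/2$. Hence $F$ has a subset $F'$ of measure $ah$ with $\int_{F'}g\ge Ksah/2$. On the other hand, $g$ is an average of translates of $g_h$. A translate that charges $F'$ gives it mass at most $\omega$ and has all its mass in $J^*$. Therefore
\[
\int_{F'}g\le\omega\int_{J^*}g\le(1+2B)\omega sh<Ksah/2,
\]
a contradiction.

Summing over $J$ gives $|\Omega_{Ks}|\le a|\Omega_s|$, and so $|\Omega_{2K^j}|\le a^j$. Since $g\le s$ almost everywhere outside $\Omega_s$, we obtain $\int g^q\le2^{q-1}+\sum_{j\ge0}(2K^{j+1})^qa^j$.
\end{proof}

When $f$ exists, put $\omega_f(a)=\sup_{|F|\le a}\int_Ff$. If $f\in L^p$ with $1\le p<\infty$, H\"older's inequality gives
\begin{equation}\label{omega}
\omega_f(a)=o\big(a^{1-1/p}\big)\qquad(a\to0).
\end{equation}

\begin{proof}[Proof of Proposition \ref{open}]
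For $0<h\le1$, choose $j\ge0$ with $\beta^{-j-1}<h\le\beta^{-j}$ and take $g_h=\nu_{-j}$. This is a convolution factor of $f$. Its support lies in an interval of length $Bh$, with $B$ independent of $h$, and it gives mass at most $\omega_f(a)$ to sets of measure at most $ah$. Let $a=K^{-p}/2$. By \eqref{omega}, $\omega_f(a)=o(Ka)$ as $K\to\infty$. Thus Lemma \ref{good} applies for some $K$, and $f\in L^q$ for $1\le q<p+\log_K2$.
\end{proof}

\subsection{Comparison with the geometric base}

Throughout this subsection $\nu$ is absolutely continuous. The main step is an estimate that is uniform in the number of digits.

\begin{proposition}\label{stable}
We have $\displaystyle\lim_{L\to\infty}\ \sup_{n\ge0}\|(\mu_n-\nu_n)*\kappa_L\|_1=0$.
\end{proposition}

We use entropy between two scales in the form developed by Varj\'u \cite{Var}. For a compactly supported probability measure $\mu$, let $H(\mu;s)=-\int g\log g$, where $g=\mu*\kappa_s$, and put
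\[
\cE(\mu;s)=H(\mu;2s)-H(\mu;s).
\]
If $Y$ is uniform on $\{0,s,\dots,(j-1)s\}$, then $\mu*\kappa_{js}$ is the mean of $T_Y(\mu*\kappa_s)$. Hence
\begin{equation}\label{KL}
H(\mu;js)-H(\mu;s)=\mathbb E\,D_{\mathrm{KL}}\big(T_Y(\mu*\kappa_s)\,\big\|\,\mu*\kappa_{js}\big).
\end{equation}
This is the mutual information between $Y$ and the sum of $Y$ with an independent variable of law $\mu*\kappa_s$. It follows that
\begin{equation}\label{mono}
0\le\cE(\mu*\mu';s)\le\cE(\mu;s)\le\log2
\end{equation}
for every compactly supported probability measure $\mu'$.

If $\mu$ and $\mu'$ are the laws of variables $Z$ and $Z'$ with $|Z-Z'|\le\eta$, then
\begin{equation}\label{cont}
|\cE(\mu;s)-\cE(\mu';s)|\ll\sqrt{\eta/s}.
\end{equation}
Indeed, by \eqref{mono} we may assume $\eta\le s$. The quantity $H(\mu;s)-\log s$ is the average over $w\in[0,1]$ of the Shannon entropy of $\lfloor Z/s+w\rfloor$. The difference $\lfloor Z/s+w\rfloor-\lfloor Z'/s+w\rfloor$ lies in $\{0,\pm1\}$. On average over $w$, it is nonzero with probability at most $\eta/s$, so its average entropy is $O(\sqrt{\eta/s})$. Applying this at the scales $s$ and $2s$ gives \eqref{cont}.

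\begin{proof}[Proof of Proposition \ref{stable}]
By Proposition \ref{open}, $\int f\log f$ is finite, and by Jensen's inequality $H(\nu;s)\ge-\int f\log f$. Since
\[
\int_\eps^\beta\cE(\nu;s)\frac{\mathrm ds}s=\int_\beta^{2\beta}H(\nu;s)\frac{\mathrm ds}s-\int_\eps^{2\eps}H(\nu;s)\frac{\mathrm ds}s,
\]
we conclude that
\begin{equation}\label{finite}
\int_0^\beta\cE(\nu;s)\frac{\mathrm ds}s<\infty .
\end{equation}

Choose $\vartheta>1$ and $\alpha>0$ with $\vartheta(1-\gamma)=1-2\alpha$. For $s\ge1$, put $m(s)=\lceil\vartheta\lfloor\log_\beta s\rfloor\rceil$. Then \eqref{couple} gives
\begin{equation}\label{small}
\eta_n\ll s^{1-2\alpha}\qquad(n\le m(s)).
\end{equation}
If $n\ge m(s)$, we may discard the digits with $k\ge m(s)$, by \eqref{mono}. Using \eqref{cont}, \eqref{small} and a change of scale, we find that both $\cE(\mu_n;s)$ and $\cE(\nu_n;s)$ are at most
\[
\cE^*(s):=\cE\big(\nu;s\beta^{-m(s)}\big)+Cs^{-\alpha}.
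\]
On $[\beta^j,\beta^{j+1})$ we have $m(s)=j+\lceil(\vartheta-1)j\rceil$, and the map $j\mapsto\lceil(\vartheta-1)j\rceil$ has fibres of bounded size. So \eqref{finite} shows that $\int_1^\infty\cE^*(s)\,\mathrm ds/s<\infty$.

Fix $\eps>0$. Averaging over $L\in[L_0,2L_0]$ with the measure $\mathrm dL/L$, we see that there are arbitrarily large $L$ with
\[
\sum_{i\ge0}\cE^*(2^iL)\le\eps^2 .
\]
Given $n$, let $\Lambda$ be the first of $L,2L,4L,\dots$ with $m(\Lambda)>n$. For $\mu=\mu_n$ and for $\mu=\nu_n$ we then have $H(\mu;\Lambda)-H(\mu;L)\le\eps^2$. Let $Y$ be uniform on $\{0,L,\dots,\Lambda-L\}$. By \eqref{KL} and Pinsker's inequality,
\[
\mathbb E\,\|T_Y(\mu*\kappa_L)-\mu*\kappa_\Lambda\|_1\le\sqrt2\,\eps
\]
for both measures. Also $\|(\mu_n-\nu_n)*\kappa_\Lambda\|_1\le2\eta_n/\Lambda\ll L^{-2\alpha}$ by \eqref{small}. The triangle inequality gives
\[
\sup_n\|(\mu_n-\nu_n)*\kappa_L\|_1\le3\eps+O(L^{-2\alpha}).
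\]
Finally, $\|\kappa_{L'}-\kappa_{L'}*\kappa_L\|_1\le2L/L'$. So the same bound holds with $L'$ in place of $L$ on the left, up to an error $4L/L'$. Let $L'\to\infty$, then $L\to\infty$, and then $\eps\to0$.
\end{proof}

Translation is continuous in $L^1$, so Proposition \ref{stable} implies
\begin{equation}\label{coarse}
\eps_L:=\frac1L+\limsup_{n\to\infty}\|G_n^L-f\|_1\longrightarrow0\qquad(L\to\infty).
\end{equation}
Lemma \ref{good} converts Proposition \ref{stable} into a bound in the full range of exponents.

\begin{proposition}\label{bounded}
If $1\le q<p^*$, then $\sup_n\|G_n^\Delta\|_q\ll_q1+\Delta^{-1}$ for all $\Delta>0$.
\end{proposition}

\begin{proof}
Choose $B_0$ such that every $\mu_m$ is supported in $[0,B_0\beta^m]$, and put $B=1+\beta B_0$. Let $a=K^{-q}/2$ and $\omega=2\max(a,\omega_f(a))$. By \eqref{omega}, we can fix $K$ so that $2(1+2B)\omega<Ka$. By Proposition \ref{stable}, we can then fix $L\ge1$ with
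\[
\sup_m\|(\mu_m-\nu_m)*\kappa_L\|_1\le\omega/2 .
\]

We check the hypothesis of Lemma \ref{good} for $G_n^L$. Before rescaling, we must find for each $0<h\le\beta^n$ a suitable convolution factor of $\mu_n*\kappa_L$.

If $h\le L$, take $\kappa_{L/j}$ with $j=\lceil L/h\rceil$. It is a factor of $\kappa_L$, and $h/2\le L/j\le h$. So it gives mass at most $2a\le\omega$ to sets of measure at most $ah$.

If $h>L$, take $\mu_m*\kappa_L$ with $\beta^{m-1}<h\le\beta^m$. Here $1\le m\le n$, and the support lies in $[0,Bh]$. A set of measure at most $ah$ receives mass at most $\omega_f(a)$ from $\nu_m*\kappa_L$, and hence mass at most $\omega$ from $\mu_m*\kappa_L$.

Thus $\sup_n\|G_n^L\|_q<\infty$. For general $\Delta$, let $L'$ be the least multiple of $L$ with $L'\ge\Delta$. Then $\kappa_\Delta\le(1+L/\Delta)\kappa_{L'}$, and $\kappa_{L'}$ is an average of translates of $\kappa_L$. This proves the proposition.
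\end{proof}

\subsection{Power moments}

\begin{proof}[Proof of Theorem \ref{th1}\,(i)]
Write $G_n=G_n^\Delta$. We first find the limiting distribution of $G_n/f$.

Fix $L\ge\Delta$ and put $w_n=G_n/G_n^L\in[0,L/\Delta]$, with $0/0=0$. Let $\mathsf Q_n$ be the image of $G_n^L(u)\rd u$ under $u\mapsto(u,w_n(u))$. Let $\phi\ge0$ be continuous and convex on $[0,L/\Delta]$. The function $\Phi(x,y)=y\phi(x/y)$ is convex on the cone $0\le x\le Ly/\Delta$. By Jensen's inequality, the functions $F_n=\Phi(\mu_n*\kappa_\Delta,\mu_n*\kappa_L)$ satisfy
\[
F_n\le F_j*\mu_{j,n}\qquad(j\le n).
\]
In particular, $I_n=\int F_n$ decreases to a limit $I$. For fixed $j$, the measure $F_j*\mu_{j,n}$, dilated by $\beta^{-n}$, converges weakly to $I_j\nu$. Every weak limit point of $\phi(w_n)G_n^L\rd u$ is therefore at most $I\nu$. It has total mass $I$, so it equals $I\nu$. The functions $\phi$ span a dense subspace of $C[0,L/\Delta]$. Hence $\mathsf Q_n$ converges weakly to $\nu\times W_L$ for some probability measure $W_L$.

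Let $\mathsf P_n$ be the image of $\nu$ under $u\mapsto(u,G_n(u)/f(u))$. For large $n$ we have $\|G_n^L-f\|_1\le\eps_L$. Since $\int w_nG_n^L=1$, the set $\{w_n>\eps_L^{-1/2}\}$ has $\nu$-measure at most $\eps_L^{1/2}+\eps_L$. At the other points where $f>0$,
\[
|G_n/f-w_n|\,f\le\eps_L^{-1/2}|G_n^L-f| .
\]
So $\mathsf P_n$ and $\mathsf Q_n$ are at distance $O(\eps_L^{1/2})$ in the bounded Lipschitz metric. This metric is complete and $\eps_L\to0$. It follows that $W_L$ converges to a probability measure $W$ as $L\to\infty$, and that $\mathsf P_n\to\nu\times W$.

Every $\mathsf P_n$ has first marginal $\nu$. We may therefore test this convergence against a product of a $\nu$-integrable function of the first variable and a bounded continuous function of the second. For $A>0$ this gives
\begin{equation}\label{trunc}
\int_0^v\min(G_n,Af)^p\rd u\longrightarrow\int\min(y,A)^p\rd W(y)\int_0^vf^p\rd u .
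\end{equation}

To remove the truncation, fix $q\in(p,p^*)$. By Proposition \ref{bounded}, $(G_n)$ is bounded in $L^q$, so it converges weakly to $f$ in $L^q$. Thus $\int_{\{f=0\}}G_n\to0$, and by interpolation $\int_{\{f=0\}}G_n^p\to0$. Moreover,
\[
|\{G_n>Af>0\}|\le|\{0<f\le A^{-1/2}\}|+A^{-1/2}.
\]
By H\"older's inequality, the integral of $G_n^p$ over this set tends to $0$ as $A\to\infty$, uniformly in $n$. So \eqref{trunc} yields
\[
\int_0^vG_n^p\rd u\longrightarrow C_p(\Delta)\int_0^vf^p\rd u,\qquad C_p(\Delta)=\int y^p\rd W(y)<\infty .
\]
Weak convergence gives $C_1(\Delta)=1$, whence $C_p(\Delta)\ge1$.

The convergence is uniform for $v\in[0,u_0]$, because the functions of $v$ are monotone and the limit is continuous. Since $0$ lies in the support of $\nu$, we have $\int_0^{u_0/\beta}f^p>0$. Now \eqref{moment} follows from \eqref{rescale}. The last assertion follows from $M'(\beta x)=\beta^{\sigma-1}M'(x)$.
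\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}\,(ii)--(iv)]
If (ii) fails, then by \eqref{rescale} a subsequence of $(G_n^\Delta)$ is bounded in $L^p[0,u_0/\beta]$. Hence $\nu$ has an $L^p$ density on $[0,u_0/\beta)$. For large $j$, the measure $\nu_{-j}$ is supported in this interval and satisfies $\nu_{-j}\le N^j\nu$. So $\nu_{-j}$ has an $L^p$ density, and therefore so does $\nu$. This contradicts Proposition \ref{open}.

In (iii), Proposition \ref{stable} and $\Delta=o(\beta^n)$ give $\|G_n^\Delta-f\|_1\to0$. By Proposition \ref{bounded} and interpolation, the convergence also holds in $L^p$. Now apply \eqref{rescale}.

In (iv), there are compact sets $F\subset[0,u_0]$ with $\nu(F)=0$ and $|F|$ arbitrarily close to $u_0$. Weak convergence gives $\int_FG_n^\Delta\to0$. So $G_n^\Delta\to0$ in measure on $[0,u_0]$, and \eqref{rescale} gives the claim.
\end{proof}

\section{Partitions into distinct terms of \texorpdfstring{$\lfloor t\beta^k\rfloor$}{floor sequences}}\label{sec3}

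In this section we prove Theorems \ref{th2} and \ref{th3}. We assume \eqref{floor} and that $\nu$ is absolutely continuous. Three classical results will be used.
\begin{itemize}
\item The number $\beta$ is not a Pisot number, by a theorem of Erd\H os \cite{Erd}.
\item Consequently $\sum_{k\ge0}\|\xi\beta^k\|_\bt^2=\infty$ for every $\xi\ne0$, by Pisot's theorem \cite[Chapter I]{Salem}.
\item The density $f$ is positive almost everywhere on $[0,t/(\beta-1)]$, by a theorem of Mauldin and Simon \cite{MS}.
\end{itemize}

Let $Z_n=\sum_{0\le k<n}\delta_kb_k$ and $\pi_n(y)=\mathbb P(Z_n=y)$ for $y\in\bz$. Convolution does not increase the $\ell^1$ norm, so the limit
\[
\varrho(h)=\lim_{n\to\infty}\|\pi_n-T_h\pi_n\|_1\qquad(h\in\bz)
\]
exists and is a decreasing limit. The function $\varrho$ is even and subadditive. We first show that the $b_k$ are approximate periods, in the sense that $\varrho(b_k)\to0$. We then deduce that there is an exact period.

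\subsection{Approximate periods}

Let $\lambda_n$ be the law of $t\sum_{1\le k<n}\delta_k\beta^k$, so that $\nu_1*\lambda_n=\nu_n$. We write $\widehat g(\xi)=\int g(x)e^{-2\pi i\xi x}\rd x$.

\begin{lemma}\label{wiener}
If $g\in L^1(\br)$ and $\int g=0$, then $\|g*\lambda_n\|_1\to0$.
\end{lemma}

\begin{proof}
The functions $g\in L^1$ with $\|g*\lambda_n\|_1\to0$ form a closed ideal $\mathcal I$. It contains $\nu_1-T_h\nu_1$ for all real $h$, because $\|\nu_n-T_h\nu_n\|_1\to0$. The set $\mathcal Z$ of common zeros of the Fourier transforms of its elements therefore lies in $\{0\}\cup\{\widehat\nu_1=0\}$. Since $\widehat\nu_1$ is entire, $\mathcal Z$ has no finite accumulation point.

By approximation we may assume that $\widehat g$ has compact support. Let $\xi_1,\dots,\xi_l$ be the points of $\mathcal Z$ in this support. Choose a Schwartz function $V$ such that $\widehat V$ has compact support and equals $1$ near $0$. Put $V_{s,j}(x)=s^{-1}V(x/s)e^{2\pi i\xi_jx}$. For large $s$, the Fourier transform of $g-\sum_jg*V_{s,j}$ has compact support disjoint from $\mathcal Z$. By Wiener's theorem \cite[\S7.2]{Rudin}, this function belongs to $\mathcal I$. For every $\ell\ge1$, it follows that
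\[
\limsup_{n\to\infty}\|g*\lambda_n\|_1\le\lim_{s\to\infty}\sum_j\|g*\lambda_\ell*V_{s,j}\|_1=\|V\|_1\sum_j|\widehat g(\xi_j)|\prod_{1\le k<\ell}|\cos(\pi t\xi_j\beta^k)| .
\]
A term with $\xi_j=0$ vanishes. The other terms tend to $0$ as $\ell\to\infty$, by Pisot's theorem.
\end{proof}

\begin{proposition}\label{approx}
We have $\varrho(b_k)\to0$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Fix integers $L,\ell\ge1$, and let $Y$ be uniform on $\{0,\dots,L-1\}$ and independent of the digits. We write $I$ for mutual information. The numbers $i_n=I(Y;Z_n+Y)$ decrease to a limit $i_\infty\ge0$.

Let $n=k+\ell$. The pair $(Z_n+Y,\delta_k)$ is a function of $Z_k+Y$ and of digits that are independent of $(Y,Z_k)$. Hence $I(Y;Z_n+Y,\delta_k)\le i_k$. By the chain rule,
\[
I(\delta_k;Y\mid Z_n+Y)\le i_k-i_n\le i_k-i_\infty .
\]
Since $Z_n$ is a function of $(Z_n+Y,Y)$, we obtain
\begin{equation}\label{info}
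I(\delta_k;Z_n)\le I(\delta_k;Z_n+Y)+i_k-i_\infty .
\end{equation}

If a fair bit selects one of two laws $P_0,P_1$, then the mutual information between the bit and the sample lies between $\frac18\|P_0-P_1\|_1^2$ and $\|P_0-P_1\|_1$. The left side of \eqref{info} is therefore at least $\varrho(b_k)^2/8$. The first term on the right is at most $\|g_k-T_{b_k}g_k\|_1$, where
\[
g_k=\mu_k*\kappa_L*\mu_{k+1,k+\ell}.
\]
Dilate by $\beta^{-k}$ and let $k\to\infty$. The factor $\mu_k*\kappa_L$ becomes $G_k^L$, which is eventually within $\eps_L$ of $f$ in $L^1$. Also $\beta^{-k}b_{k+j}\to t\beta^j$ for each fixed $j$. Since $i_k-i_\infty\to0$, we conclude that
\[
\frac18\limsup_{k\to\infty}\varrho(b_k)^2\le2\eps_L+\|(f-T_tf)*\lambda_\ell\|_1 .
\]
Let $L,\ell\to\infty$, and use \eqref{coarse} and Lemma \ref{wiener}.
\end{proof}

\subsection{Exact periods and the normal order}

The following lemma is the Erd\H os--Kahane argument (see \cite[\S6]{PSS}).

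\begin{lemma}\label{dimE}
The set $E$ has Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Fix $\beta_0>1$ and a small $\eta>0$, and let $\beta\in E\cap[\beta_0,2)$. There is $\xi\neq0$ with $\sum_{k<n}\|\xi\beta^k\|_\bt^2<\eta n$ for infinitely many $n$. Multiplying $\xi$ by $\pm$ a power of $\beta$ does not change the lower limit in \eqref{EK}, so we may take $\xi\in[1,2]$. Let $a_k$ be an integer nearest to $\xi\beta^k$. Then
\[
\big|a_{k+2}-a_{k+1}^2/a_k\big|\le15\max_{0\le j\le2}\|\xi\beta^{k+j}\|_\bt .
\]
Given $a_k$ and $a_{k+1}$, there are at most $16$ choices for $a_{k+2}$. There is only one if the maximum is less than $1/30$, and this holds for all but $2700\eta n$ indices $k<n-2$. Hence there are $O(e^{c(\eta)n})$ possible sequences $(a_k)_{k<n}$, where $c(\eta)\to0$ as $\eta\to0$. Each determines $\beta$ up to $O(\beta_0^{-n})$. So $E\cap[\beta_0,2)$ has dimension at most $c(\eta)/\log\beta_0$.
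\end{proof}

\begin{proposition}\label{exact}
If $\beta\notin E$, then $\varrho(h)=0$ for some integer $h\ne0$.
\end{proposition}

\begin{proof}
Write $x_k=t\beta^k-b_k$, so that $0\le x_k<1$ for large $k$.

Suppose first that $\beta$ is algebraic, with minimal polynomial $\sum_ja_jz^j\in\bz[z]$. The integers
\begin{equation}\label{hk}
h_k=\sum_ja_jb_{k+j}=-\sum_ja_jx_{k+j}
\end{equation}
are bounded, and $\varrho(h_k)\le\sum_j|a_j|\varrho(b_{k+j})\to0$ by Proposition \ref{approx}. If infinitely many $h_k$ are nonzero, one nonzero value $h$ occurs infinitely often, and $\varrho(h)=0$.

If not, then $x_k=\sum_jc_j\beta_j^k$ for large $k$, where the $\beta_j$ are the conjugates of $\beta$. Since $(x_k)$ is bounded, $c_j=0$ whenever $|\beta_j|>1$. No $\beta_j$ equals $1$, so $(x_k)$ has Ces\`aro mean zero. As $0\le x_k<1$ for large $k$, the sequence $(x_k^2)$ also has mean zero. Its mean is $\sum_{|\beta_j|=1}|c_j|^2$. Thus $x_k$ decays exponentially, contrary to Pisot's theorem.

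Now suppose that $\beta$ is transcendental. Then the infimum in \eqref{EK} is a positive number $\eta$. The sequences $\sqrt{\pi_n}$ are unit vectors in $\ell^2(\bz)$, so the squared moduli of their Fourier transforms are probability densities on $\bt=\br/\bz$. Let $\varsigma$ be a weak limit point of these densities, and put
\[
\varrho_2(h)=\int_\bt|1-e^{2\pi ih\theta}|^2\rd\varsigma(\theta).
\]
For probability vectors $P,P'$ we have $\|\sqrt P-\sqrt{P'}\|_2^2\le\|P-P'\|_1\le2\|\sqrt P-\sqrt{P'}\|_2$. By Parseval's identity,
\[
\varrho_2(h)\le\varrho(h)\le2\sqrt{\varrho_2(h)} .
\]
Proposition \ref{approx} and Fatou's lemma now show that, for $\varsigma$-almost every $\theta$,
\begin{equation}\label{theta}
\liminf_{n\to\infty}\frac1n\sum_{0\le k<n}\|\theta b_k\|_\bt^2=0 .
\end{equation}

Fix an integer $J>\eta^{-1/2}$ and a point $\theta$ satisfying \eqref{theta}. By Dirichlet's theorem, there are an integer $1\le j\le J$ and a real $\zeta$ with $j\theta\equiv\zeta\pmod1$ and $|\zeta|\le1/J$. For large $k$,
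\[
\|\zeta t\beta^k\|_\bt=\|\zeta b_k+\zeta x_k\|_\bt\le j\|\theta b_k\|_\bt+|\zeta| .
\]
By \eqref{theta}, the lower limit in \eqref{EK} for $\xi=\zeta t$ is at most $\zeta^2<\eta$. Hence $\zeta=0$. Thus $\varsigma$ is carried by the multiples of $1/J!$, and $\varrho(J!)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Proposition \ref{exact}, the zeros of $\varrho$ form a subgroup $d\bz$ with $d\ge1$. By subadditivity $\varrho$ has period $d$, so it is bounded away from $0$ on $\bz\setminus d\bz$. Proposition \ref{approx} therefore shows that $d\mid b_k$ for all $k\ge k_0$, for some $k_0$.

Fix an integer $L\ge1$ and put
\[
\pi_n^L(y)=\frac1L\sum_{0\le j<L}\pi_n(y-jd),\qquad g_n=\mu_{k_0,n}*\kappa_{dL}.
\]
Since $\varrho(d)=0$, we have $\|\pi_n-\pi_n^L\|_1\to0$. The measure $\mu_{k_0,n}$ is carried by $d\bz$, so for real $x$,
\[
\pi_n^L(\lfloor x\rfloor)=d\sum_{z\equiv\lfloor x\rfloor\ (\mathrm{mod}\ d)}\pi_{k_0}(z)\,g_n(x-z).
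\]
Replacing each $g_n(x-z)$ by $\nu_n(x)$ turns the right side into $\fS_d(\lfloor x\rfloor)\nu_n(x)$. For $z$ in the finite support of $\pi_{k_0}$, we have $\|T_zg_n-\mu_n*\kappa_{dL}\|_1\ll1/L$. By \eqref{coarse}, the replacement therefore costs at most $d\eps_{dL}+O(1/L)$ in $L^1$ for large $n$. Let $n\to\infty$ and then $L\to\infty$, and rescale. Since $G_n^1(u)=\beta^n\pi_n(\lfloor\beta^nu\rfloor)$, we obtain the case $p=1$ of
\begin{equation}\label{LLT}
\int_\br\big|G_n^1(u)-\fS_d(\lfloor\beta^nu\rfloor)f(u)\big|^p\rd u\longrightarrow0 .
\end{equation}
Proposition \ref{bounded} and interpolation extend \eqref{LLT} to all $p<p^*$.

Let $\bar f_n$ be obtained by averaging $f$ on each interval $[y\beta^{-n},(y+1)\beta^{-n})$ with $y\in\bz$. Then $\bar f_n\to f$ in $L^p$, so we may replace $f$ by $\bar f_n$ in \eqref{LLT}. For $0\le y\le u_0\beta^n$ and large $n$, we have $M(y+1)-M(y)=\beta^{n(\sigma-1)}\bar f_n(y\beta^{-n})$. Together with \eqref{rescale}, this proves \eqref{Lp}.

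Since $f>0$ almost everywhere on $[0,u_0]$, the difference $G_n^1(u)/\bar f_n(u)-\fS_d(\lfloor\beta^nu\rfloor)$ tends to $0$ in measure there. This is \eqref{normal}. Finally, the bounded functions $\fS_d(\lfloor\beta^nu\rfloor)^p$ converge weakly to the mean of $\fS_d^p$. With \eqref{LLT}, this gives the value of $C_p(1)$.
\end{proof}

\begin{remark}\label{rem32}
Let $b_k=\lfloor(3/2)^{k+1}\rfloor$. The integers in \eqref{hk} are $h_k=2b_{k+1}-3b_k\in\{-1,0,1,2\}$. Infinitely many are nonzero, and $d$ divides $h_k$ for large $k$. Hence $d\le2$. Since $b_0=1$ is odd, $\fS_d\equiv1$ in either case.
\end{remark}

\subsection{A formula for every large integer}

\begin{proof}[Proof of Theorem \ref{th3}]
The sequences $(b_{2k})$ and $(b_{2k+1})$ satisfy \eqref{floor} with $\beta^2$ in place of $\beta$, and with the constants $t$ and $t\beta$. Let $f_1,f_2\in L^2$ be their densities. Separating the even and odd digits gives $f=f_1*f_2$. Thus $f$ is continuous. It is positive on $(0,t/(\beta-1))$, because each $f_i$ is positive almost everywhere on its supporting interval. The assertion on $M'$ now follows from \eqref{rescale}.

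Put $\Lambda=\beta^{2n}$. Let $\pi^{(1)}$ and $\pi^{(2)}$ be the laws of the even and odd parts of $Z_{2n}$. By Proposition \ref{open}, \eqref{LLT} holds with $p=2$ for each of the two sequences. Denote the corresponding moduli by $d_1,d_2$ and the periodic factors by $\fS^{(1)},\fS^{(2)}$. For $y\in\bz$,
\[
\Lambda\pi_{2n}(y)=\int_\br\Lambda\pi^{(1)}(\lfloor\Lambda u\rfloor)\cdot\Lambda\pi^{(2)}(\lfloor y+1-\Lambda u\rfloor)\rd u .
\]
By \eqref{LLT} and the Cauchy--Schwarz inequality, this equals
\[
\int_\br\fS^{(1)}(\lfloor\Lambda u\rfloor)\,\fS^{(2)}(y-\lfloor\Lambda u\rfloor)\,f_1(u)\,f_2\Big(\frac{y+1}\Lambda-u\Big)\rd u+o(1),
\]
uniformly in $y$. Let $d=\gcd(d_1,d_2)$. By \eqref{sing} and the Chinese remainder theorem, the mean value of the periodic function $z\mapsto\fS^{(1)}(z)\fS^{(2)}(y-z)$ is $\fS_d(y)$. Approximating $f_1$ and $f_2$ in $L^2$ by continuous functions of compact support, we conclude that
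\[
\Lambda\pi_{2n}(y)=\fS_d(y)f(y/\Lambda)+o(1)
\]
uniformly in $y$.

For a large integer $y$, choose $n$ with $u_0\beta^{-2}<y/\Lambda\le u_0$. The function $f$ is bounded away from $0$ on this range, so \eqref{rescale} gives \eqref{pointwise}.

If the subset sums meet every class modulo $d$, then $\fS_d$ is everywhere positive, and \eqref{pointwise} shows that $r(y)>0$ for all large $y$. The converse is clear.
\end{proof}

\end{document}
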